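\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\varphi}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\bt}{\bar\theta}
\begin{document}

\title{\bf Anomalous Scaling in the Functional Renormalization of the Roughening Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large scale behaviour of the functional renormalization flow of Hazareesing and Bouchaud for a two dimensional interface in a periodic potential. This flow was predicted to give, on a scale $L$, a stiffness $\sim L^2$ and parabolic wells joined across a singular region of width $\sim L^{-6/5}$. We prove that the stiffness is instead $L^{g_*+o(1)}$ and the width $L^{-3g_*/5+o(1)}$. The exponent $g_*$ solves a non linear eigenvalue problem and satisfies $3.8<g_*\le3.9$. The wells never become parabolic: the unrescaled potential freezes, with a singularity $|\p|^{4/g_*}$ at its maxima. No scaling ansatz is made, and the result covers weak sinusoidal potentials at every temperature below roughening.
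\end{abstract}

\section{Introduction}

Below the roughening temperature, the periodic potential acting on an interface grows under renormalization, and flows that keep a single harmonic \cite{NG} break down. Hazareesing and Bouchaud ({\sc hb}) \cite{HB} proposed a flow for the whole potential, coupled to the stiffness $\gamma$. With a scaling ansatz, they found a singular region around each maximum, of width $T^{3/5}$, where $T\propto1/\gamma$ is the running temperature. By matching it to parabolic wells they concluded that $\gamma\sim L^2$, hence a width $L^{-6/5}$.

Later studies of the flat (massive) phase use other truncations, based on the effective action, and are largely numerical. Nagy et al.\ \cite{Nagy} found an infrared fixed point with infinite stiffness, Pangon \cite{Pangon} pointed out that Fourier truncations fail there, and Daviet and Dupuis \cite{DD} again obtained a stiffness $\sim L^2$. Flows that approach the pole of the propagator are also familiar from the restoration of convexity \cite{TW,PW}. We know of no proof of the infrared behaviour of a sine-Gordon flow that keeps both the full potential and a running stiffness, and of no revision of the exponents of \cite{HB}.

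Here we give such a proof for the {\sc hb} flow. It confirms their inner profile and the relation between width and $T$. Their matching condition, however, is incorrect, and every exponent in $L$ changes. The flow is self-similar of the second kind in the sense of Barenblatt \cite{Bar}: its exponent is an eigenvalue and does not follow from power counting.

Section 2 states the result and section 3 defines the exponent. Section 4 shows that the potential freezes, and section 5 treats the singular region. In section 6 we prove that the exponent is selected, and section 7 gives the shape of the potential.

\section{Model and functional renormalization group}

Let $L=e^\ell$, and let $V(\p)$, of period $1$, and $T$ be the rescaled potential and temperature, written $\overline V,\overline T$ in \cite{HB}. Equations (4) and (5) of that preprint are
\begin{gather}
\partial_\ell V=(2-g)V-\frac{\pi V'^2}{1+V''}+\frac T2\ln(1+V''),\qquad
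\frac{d\ln\gamma}{d\ell}=-\frac{d\ln T}{d\ell}=g,\label{flow}\\
g=\int_0^1\left[\frac{4\pi V'^2V'''^2}{(1+V'')^5}+\frac T4\frac{V'''^2}{(1+V'')^4}\right]d\p .\label{g}
\end{gather}
We call an initial condition {\it admissible} if $T>0$, if $V$ is smooth, even and non constant with $V''>-1$, and if at $\ell=0$
\begin{equation}\label{adm}
V'''\ge0,\qquad \partial_\ell(-V'/T)\ge0\qquad\text{on }[0,\tfrac12].
\end{equation}
The second inequality says that the pinning force, in units of the temperature, initially grows everywhere. Put
\[
\psi(\xi)=\frac{(2\xi+\frac14)\sqrt\xi}{1+\xi},\qquad C_0=4\sqrt{2\pi}\int_0^\infty e^{-5\xi/2}\psi(\xi)\,d\xi .
\]

\begin{theorem}
There is a number $g_*\in(3.8,3.9]$, defined in section 3, such that for every admissible initial condition the flow exists for all $\ell\ge0$ and has the following properties.

(i) $\ell^{-1}\int_0^\ell|g-g_*|\to0$. In particular $\gamma=L^{g_*+o(1)}$.

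(ii) Let $w_*=(C_0/g_*)^{2/5}T^{1/5}$ and $\Delta\p=\sqrt{Tw_*}=L^{-3g_*/5+o(1)}$. As $\ell\to\infty$ outside a set of density zero, locally uniformly in $s$,
\[
\frac{1+V''(s\,\Delta\p)}{w_*}\to F(s),\qquad F\ln F=2\pi s^2,\quad F\ge1 .
\]

(iii) The unrescaled potential $v=V/(TL^2)$ converges uniformly to a function $v_\infty$, and $v_\infty(0)-v_\infty(\p)=|\p|^{4/g_*+o(1)}$ as $\p\to0$.
\end{theorem}

Three remarks may help.
\begin{itemize}
\item For $V=v_o\cos2\pi\p$, put $r_o=4\pi^2v_o$ and $r=-V''$. Condition (\ref{adm}) becomes $2(1-r)(1+(\pi-1)r-\pi^2T)\ge\pi(r_o^2-r^2)$ for $|r|\le r_o$. The difference of the two sides is concave in $r$, so this is equivalent to
\[
T/T_R+(\pi-1)r_o\le1,
\]
where $T_R=1/\pi^2$ is the weak coupling roughening temperature.

\item The value $g=2$ was obtained in \cite{HB} by neglecting the $\ell$-derivative of the curvature of the wells. The curvature so found is roughly $1/L$. Its derivative is then of the same order, while the terms kept are roughly $1/L^2$.

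\item The actual mechanism is a feedback. The singular region contributes $C_0\sqrt T(1+V''(0))^{-5/2}$ to $g$. Keeping this finite forces the surrounding potential to be almost stationary in the variable $\p/\sqrt T$, and this selects one value of $g$.
\end{itemize}

We work on $0\le\p\le\frac12$, call $\ell$ the time, and use the notation
\begin{gather*}
\theta=g-2,\quad S=1-\theta/2,\quad \mu=TL^2,\quad \Lambda=\ln(1/T),\\
u=\p/\sqrt T,\quad P=-V'/\sqrt T,\quad r=P_u,\quad w=1-r,\quad z=1/w,\quad f=z-1,\\
\xi=2\pi P^2z,\quad \kappa=\frac1{1+\xi},\quad H=\frac{\xi+\ln z}2,\quad D=\frac{z(1+\xi)}2,\\
G=H_u/P,\qquad M=\int_0^uP\,du .
\end{gather*}
Thus $w=1+V''$. The values at $\p=0$ are $w_0,z_0,H_0$. A dot is the derivative at fixed $\p$, that is $\partial_\ell+\frac g2u\partial_u$. The flow gives
\begin{gather}
\dot P=SP+H_u,\qquad \dot r=H_{uu}-\theta r,\qquad \dot v=-L^{-2}H,\label{P}\\
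B:=\dot M=H-H_0+2M,\qquad Dw_u=P(2\pi f-G).\label{B}
\end{gather}
When $w_u\ge0$, equation (\ref{g}) reads
\begin{equation}\label{gz}
g=2\sqrt T\int(2\xi+\tfrac14)z_u^2\,du
=4\sqrt{2\pi T}\int z^{3/2}\psi(\xi)\,\frac{2\pi f-G}{2\pi z}\,dz .
\end{equation}
Constants $c,C>0$, and those implied by $\lesssim$ and $\asymp$, may depend on the initial condition but not on $\ell$.

\section{Self-similar solutions and the exponent $g_*$}

In this section $\theta$ and $S>0$ are independent parameters, and the logarithm is dropped from $H$, so that $w=\pi P^2/H$. The {\it profile} $(\theta,S)$ is the solution of
\begin{equation}\label{ode}
P_u=1-\frac{\pi P^2}H,\qquad H_u=\big((S+\theta)u-\epsilon A\big)P_u-SP,\qquad A_u=Pw_u,
\end{equation}
with $P(0)=A(0)=0$ and $H(0)=1$. The parameter $\epsilon\ge0$ is needed in section 6 and is zero unless stated. For $S=1-\theta/2$, this is the stationary form of (\ref{P}).

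The solution is analytic, $w=\pi u^2+O(u^4)$, and $w,G$ are even. Hence $G$ is a smooth function of $w$ and of the parameters as long as $n=Pw_u$ stays positive. Differentiating (\ref{ode}), with $\Sigma=S+\epsilon r^2$, we get
\begin{gather}
n=w\Big(2r-\frac{wG}\pi\Big),\qquad G_w=\frac{r(\theta-G)}n-\frac{\Sigma+G}r,\label{Gw}\\
G=\theta-\tfrac23(S+\epsilon+\theta)w+O(w^2).\label{G1}
\end{gather}
In terms of $N=n/r^2$ and $\rho=-\ln r$, this is
\begin{equation}\label{N}
\Sigma=\frac{\theta-2\pi f}N+\pi f^2\big(N_\rho+3-(2f+1)N\big).
\end{equation}
We say that the profile {\it closes} if $r$ vanishes at a finite $u$, with $w_u>0$ on $(0,u]$. At a zero of $r$, equation (\ref{ode}) gives $G=-S$ and $n=S/\pi$. We define
\[
\theta_*=\sup\{\theta<2:\ (\theta,1-\theta/2)\text{ closes}\},\qquad g_*=2+\theta_*,\qquad S_*=1-\theta_*/2 .
\]
Appendix B shows, from parts (a) and (b) below, that $1.8<\theta_*\le1.9$.

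\begin{lemma}\label{prof}
(a) Closing is an open condition. It persists, with a larger $N$, when $\theta$ is decreased or $S,\epsilon$ are increased. A closing profile has $G\le\max(\theta,-S)$ and $2n+rn_w=r^3N_w>0$ on $0\le w\le1$.

(b) If $\theta>0$, $N>0$ for all $\rho$, and $\liminf_{\rho\to\infty}N>\theta/S$, the profile closes.

(c) Take $\bar S<S_*$ close to $S_*$, then $\bt<\theta_*$ close enough to $\theta_*$. There is a concave increasing $C^2$ function $\bar P\le C+u/10$ on $[0,\infty)$, equal to the profile $(\bt,\bar S)$ near $0$, such that
\begin{equation}\label{super}
\bar S\bar P-(\bar S+\bt)u\bar P'+\Big(\frac{\pi\bar P^2}{1-\bar P'}\Big)'\le0 .
\end{equation}
\end{lemma}

\begin{proof}
(a) Openness follows from (\ref{ode}). By (\ref{Gw}), $G$ stays between $\min(\theta,-S-\epsilon)$ and $\max(\theta,-S)$. By (\ref{Gw}) and (\ref{G1}), it increases with $\theta$ and decreases with $\Sigma$, and $n$ does the opposite. If $n$ is positive and stays bounded below as $w\to1$, the profile closes, since $d\ln P=r\,dw/n$ and $du=P\,dw/n$.

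Where $N_\rho=0$, differentiating (\ref{N}) gives
\[
\pi f^2N_{\rho\rho}=-2\epsilon r^2-\frac{2\pi zf}N\big(1-3fN+3f^2N^2+fN^2\big)<0 .
\]
All critical points of $N$ are thus strict maxima. A closing profile has $N\to\infty$, so it has none. At $w=0$ and $w=1$, $2n+rn_w$ equals $2$ and $2S/\pi$.

(b) For large $\rho$, (\ref{N}) gives $f^2N_\rho\ge c$. Hence $n=r^2N$ is bounded below.

(c) By (a), the critical profile $(\theta_*,S_*)$ does not close. It is a limit of profiles with increasing $N$, so its function $N_*$ is positive for all $\rho$.

Suppose that $(\theta,\bar S)$ closed for every $\theta<\theta_*$. Then (\ref{N}) and $N_\rho>0$ would give $N\ge\theta/\bar S-O(f)$. By (a), the same bound would hold for $(\theta,1-\theta/2)$, so $\liminf N_*\ge\theta_*/\bar S>\theta_*/S_*$. This contradicts (b). Hence $(\bt,\bar S)$ does not close.

If $w_u>0$ for all $u>0$, let $\bar P$ be this profile. Otherwise $w_u$ first vanishes at a point where $r>0$ and $w_{uu}\le0$. There $\bt r=H_{uu}\ge2\pi fr$. Continue the profile by its tangent, along which the left side of (\ref{super}) starts from zero with slope $r(2\pi f-\bt)\le0$. Finally, profiles near the critical one reach $r=1/10$ while still concave, so $\bar P\le C+u/10$.
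\end{proof}

\section{Freezing of the potential}

We return to the full flow. Let $a$ be the value of $M$ at $\p=\frac12$, and $P_m=\max P$.

\begin{lemma}\label{inv}
The flow is global, and $w_u\ge0$ and $G\ge-2$ at all times. Moreover $a\asymp L^2$ and $P_m\asymp L^2\sqrt T\gtrsim1$.
\end{lemma}

\begin{proof}
The equation for $w$ is quasilinear and parabolic, and its non local terms involve at most $w'$. By standard theory, there is a unique smooth solution, which continues as long as $T,w$ stay in compact subsets of $(0,\infty)$ and $w'$ is bounded.

Differentiating (\ref{flow}) three times gives a homogeneous linear parabolic equation for $V'''$, which vanishes at both ends. Hence $w_u\ge0$. The function $Q=B_u=P(G+2)$ also vanishes at both ends, and is initially non negative by (\ref{adm}). From $\dot H=DQ_u+2\pi PzQ-g(D-\frac12)$ we obtain
\begin{gather*}
\dot Q=(DQ_u+2\pi PzQ)_u+SQ-gD_u,\\
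-D_u=z\big(2P+(1-\kappa)Dw_u-Q\big)\ge-zQ .
\end{gather*}
The maximum principle gives $Q\ge0$. So $P$ is concave, $B\ge0$, and $H+2M$ increases with $u$.

We record some consequences. Concavity gives $P_m\asymp\sqrt Ta$. Equation (\ref{B}) gives $z\ge1-1/\pi$ and $w_u\le CP$. Multiplying the latter by $|r|$ and integrating from a zero of $r$ gives $|r|\le CP_m$. Since $\psi\le2\sqrt\xi$, and the last factor in (\ref{gz}) lies in $[0,1]$,
\begin{equation}\label{crude}
\text{the region }z\le Z\text{ contributes at most }C\sqrt TP_mZ^3\text{ to }g .
\end{equation}
Where $z\ge2$ we have $M\le P^2$. Comparing $H+2M$ with its values at $u=0$ and at $z=2$ then gives
\begin{equation}\label{top}
\xi=\ln\frac{z_0}z+2B-4M\ge\frac12\ln\frac{z_0}z,\qquad H\le1+CP_m^2\qquad(z\ge2).
\end{equation}
If $z_0\ge4$, then $\xi\ge cz_0u^2$ where $z\ge z_0/2$. The Cauchy--Schwarz inequality on that region, in the first integral of (\ref{gz}), shows that
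\begin{equation}\label{ghat}
\hat g:=C_0\sqrt T\,z_0^{5/2}\le C(1+g),\qquad\text{so}\quad H_0\le\frac\Lambda{10}+\frac{\ln(1+g)}5+C .
\end{equation}
This is trivial for $z_0<4$.

By (\ref{B}), $0\le\dot a=2a-\frac12\ln(z_0/\min z)\le2a$. By (\ref{crude}), $g\le1$ when $P_m$ is small. Therefore, for $s\ge\ell$, the quantity $\sqrt{T(s)}\,e^{2(s-\ell)}a(\ell)$ increases whenever it is small, and
\begin{equation}\label{Lam}
\Lambda(s)-\Lambda(\ell)\le4(s-\ell)+2\ln(1+Ca(\ell)).
\end{equation}
Taking $\ell=0$ gives $L^2\sqrt T\gtrsim1$. Together with (\ref{top}) at $u=0$, these bounds give global existence.

We have $g\ge T(z_0-1)^2\ge cT^3a(0)^2$, so $T\to0$. Suppose that the decreasing function $a/L^2$ tended to zero. Then
\[
a(\ell)=\frac12\int_\ell^\infty e^{-2(s-\ell)}\ln\frac{z_0}{\min z}\,ds .
\]
By (\ref{ghat}) and (\ref{Lam}), $a\lesssim\Lambda+\ln(1+a)$ for large $\ell$, so $a\lesssim\Lambda$. Then $P_m\to0$ and $r\to0$ uniformly, and the same formula gives $a\to0$. This contradicts $\dot a\ge0$.
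\end{proof}

From now on $\ell$ is large. Note that $\sqrt TP_m\asymp\mu$ and $\Lambda\le4\ell+C$. We call a time {\it active} if $g\ge1$. The next lemma already excludes $\gamma\sim L^2$. Its proof uses the analogy with the Burgers equation noted in \cite{HB}, in the form of a Hopf--Lax inequality.

\begin{lemma}\label{HL}
We have $\mu\lesssim L^{-0.9}$, $\Lambda\asymp\ell$, $w\le1+C\mu$ and $z_0\gtrsim L^{1/5}$. Gaps between active times are shorter than $2$.
\end{lemma}

\begin{proof}
For $\ell<\ell'\le\infty$ put
\[
\tau(\ell,\ell')=\int_\ell^{\ell'}\mu\,ds,\qquad I(\ell,\ell')=\int_\ell^{\ell'}e^{-2(s-\ell)}H_0\,ds .
\]
By (\ref{ghat}) and Jensen's inequality, $I\lesssim\ell$ and $I\le\Lambda(\ell')/20+O(\ln\ell)$. If $z\ge z_-$, then $\dot v\le-\pi z_-\mu v'^2+CL^{-2}$. Follow $v$ along the path from $\p$ at time $\ell$ to $0$ at time $\ell'$, with speed proportional to $\mu$. Completing the square gives
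\begin{equation}\label{hopf}
M(u,\ell)\le I(\ell,\ell')+C+\frac{u^2\mu(\ell)}{4\pi z_-\tau(\ell,\ell')} .
\end{equation}
At $\p=\frac12$, where $M\asymp L^2$, this shows that $\tau(\ell,\infty)<\infty$. Since $\dot\mu\le2\mu$, it follows that $\mu\to0$, and so $\Lambda\asymp\ell$. At $\p=\frac12$ we also have $d\ln(|r|/\mu)/d\ell=G\le2\pi f\le0$. Hence $w\le1+C\mu$, and we may take $z_-=1-o(1)$.

Consider an active time. If $H\le H_1$ throughout the region $z\ge\mu^{-1/4}$, then $\xi\le2H_1-\ln z$ there, and (\ref{gz}), (\ref{crude}) give $g\lesssim\mu^{1/4}+\sqrt Te^{5H_1}$. So that region contains a point where $H\ge\Lambda/10-C$. To the left of it $r=1-o(1)$. To the right of it $H\ge\Lambda/10-C-2M$, and either $r=1-o(1)$ or $\ln z=o(\Lambda)$. In particular
\begin{equation}\label{P1}
P(u=1)\to1\quad\text{along active times.}
\end{equation}

Now measure $u$ and $P$ in units of $\sqrt{\Lambda/10}$. Any limit of $P$ along active times is concave and non negative on $[0,\infty)$, hence non decreasing. It satisfies $P_u\ge1-\pi P^2/X$ while $X=1-2M>0$. Integrating in $X$ gives $P^2\ge(X-X^\pi)/(\pi-1)$. Let $\sigma^2=\pi^{-\pi/(\pi-1)}=0.186\ldots$ Then $P$ reaches $\sigma$ while $X\ge\pi\sigma^2$, and until then $P_u\ge1-P^2/\sigma^2$. In these units, therefore,
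\begin{equation}\label{tanh}
P\ge\sigma\tanh(u/\sigma),\qquad M\ge\sigma u-\sigma^2\ln2 .
\end{equation}
Inserting this in (\ref{hopf}) and optimizing over $u$, we find at active times
\begin{equation}\label{tau}
\frac{\tau(\ell,\ell')}{\mu(\ell)}\le\frac{10\,I(\ell,\ell')/\Lambda(\ell)+\sigma^2\ln2}{\pi\sigma^2}+o(1).
\end{equation}

Active times are unbounded because $\mu\to0$, and $\mu$ increases between them. So any upper bound on $\tau(\ell,\infty)/\mu(\ell)$ extends from active times to all large times. Taking $\ell'=\infty$ shows that this ratio is bounded, and hence that $\tau(\ell,\infty)$ decays exponentially.

Next choose $\ell'$ with $\Lambda(\ell')=\Lambda(\ell)+\sqrt\ell$. Then
\[
\tau(\ell',\infty)\lesssim\mu(\ell)\min\big(e^{-c(\ell'-\ell)},\,e^{2(\ell'-\ell)-\sqrt\ell}\big)=o(\mu(\ell)).
\]
Also $10I/\Lambda\le\frac12+o(1)$, so the right side of (\ref{tau}) is below $1.08$. Thus $\tau(\ell,\infty)\le\mu(\ell)/0.9$. This bounds the gaps by $1/0.9$, and gives $\mu\lesssim\tau(\ell-1,\infty)\lesssim L^{-0.9}$.

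Finally, $g\lesssim\mu z_0^3$ by (\ref{crude}). So $w_0\lesssim L^{-0.3}$ at active times, and $g\lesssim L^{-0.3}$ whenever $w_0\ge L^{-1/5}$. Since $\dot w_0=r(\theta-G)\le g$ and the gaps are bounded, $w_0\lesssim L^{-1/5}$.
\end{proof}

\section{Analysis of the singular region}

We now show that $g$ is close to the local quantity $\hat g$, except during rare bursts. Define
\[
\cG(\ell)=\sup_{L^{-3}\le\p\le1/2}\frac BM,\qquad \chi=(g-\hat g)_+\min\big(1,(5-\hat g)_+\big).
\]

\begin{lemma}\label{core}
(a) $\int_\ell^{\ell+1}(\cG+g)\lesssim\ell^2$.

(b) If $\cG+g\le L^{0.01}$, then $|g-\hat g|\le L^{-0.003}(1+\hat g)$, and $\xi=\ln(z_0/z)+o(1)$ where $z\ge L^{0.02}$.

(c) $\int_\ell^{\ell+1}\chi\lesssim L^{-0.003}$.
\end{lemma}

\begin{proof}
(a) At fixed $\p$, $B/M=\partial_\ell\ln M\ge0$ and $c\p^2\le M\le\p^2/2T$. The time integral of $B/M$ is therefore $O(\ell)$. Since $B$ increases with $\p$ and $M(2\p)\le4M(\p)$, $\cG$ is at most four times the sum of $B/M$ over $O(\ell)$ dyadic points. The bound on $g$ follows from $\Lambda\lesssim\ell$.

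(b) By monotonicity of $B$ and $T\gtrsim L^{-4}$,
\begin{equation}\label{BG}
B\le\cG\,(P^2+CL^{-2}),\qquad P^2=\frac\xi{2\pi z}\qquad(z\ge2).
\end{equation}
By (\ref{ghat}), $\ln z_0\lesssim\ell$. Where $z\ge L^{0.02}$, (\ref{top}) and (\ref{BG}) give first $\xi\lesssim\ell$, and then
\[
B+|\xi-\ln(z_0/z)|\lesssim\ell L^{-0.01}.
\]
Now $\hat g$ is the last integral in (\ref{gz}), taken over $(0,z_0)$, with $\xi$ replaced by $\ln(z_0/z)$ and the last factor by $1$. The range $z\le L^{0.02}$ contributes $O(L^{-0.8})$ to both $g$ and $\hat g$. On the rest, replacing $\xi$ costs $O(\ell^{1/2}L^{-0.005}\hat g)$, since $\psi$ is H\"older of order $\frac12$.

The last factor is $1-O(1/z)-(G+2)/2\pi z$. We have $\psi|dz|\lesssim z^2P\,du$ by (\ref{B}), and $P(G+2)=B_u$. The term in $G+2$ therefore costs at most $C\sqrt Tz_0^{5/2}\ell L^{-0.01}$.

(c) The times not covered by (b) have measure $O(\ell^2L^{-0.01})$ in $[\ell,\ell+1]$. We may assume $\hat g\le5$, so that $z_0\lesssim T^{-1/5}$. By (\ref{gz}),
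\[
g\lesssim\mu+\ell\,\sup_{z\ge2}z^{5/2}\sqrt{T\xi}.
\]
Where $z\ge\cG$, (\ref{top}) and (\ref{BG}) give $\xi\lesssim\ell$, so $z^{5/2}\sqrt{T\xi}\lesssim\sqrt\ell$. Where $z\le\cG$, we use $T\xi\lesssim\mu^2$, from (\ref{top}), and Lemma \ref{HL}:
\[
z^{5/2}\sqrt{T\xi}\lesssim\cG\,T^{-3/10}\mu=\cG L^2T^{7/10}\lesssim\cG L^{-0.03}.
\]
Integrating in time and using (a) proves (c).
\end{proof}

We call a time {\it regular} if $\cG+g\le\ell^{100}$. The other times have finite total measure. To handle them, define $k$ by
\[
\dot k=-k+\ell^{-10}+\ell^{-15}(\cG+g),\qquad k(1)=1 .
\]
Then $k\asymp\ell^{-10}$ and $\dot k\ge-k$, while $\dot k\ge\ell^{85}-k$ at irregular times.

\section{Selection of the exponent}

\subsection{Lower bound}

We compare the solution with closing profiles in the $(w,G)$ plane. This adapts the phase plane, or steepness, comparison used for travelling fronts \cite{FM,DGM}. Here the coefficient $\theta$ depends on the solution, so a second comparison is needed to control it.

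Fix $0<\theta_1<\theta_2<\theta_*$. We shall prove that $\theta\ge\theta_1$ at all large regular times. Put $S_1=1-\theta_2/2$, $\epsilon=(\theta_2-\theta_1)/4$ and $\eta=\ell^{-2}$. For $\bt\in[-5,\theta_1]$ and $\bar S\in[S_1,3]$, the profile $(\bt,\bar S)$ with this $\epsilon$ closes. Its function $\bar G(w)$ extends smoothly a little beyond $w=1$.

Starting at a large time $\ell_0$, move $(\bt,\bar S)$ at a small speed $\epsilon_1$ from $(-5,3)$ to $(-5,S_1)$, and then to $(-2,S_1)$. Wait there until a time $\ell_1$ at which $\hat g\ge1$. Such a time exists, since otherwise $g\le1+\chi$, contradicting $\mu\to0$. After $\ell_1$, put
\[
\bar g=2+\bt+\eta,\qquad d\bt/d\ell=\epsilon_1\bar g,
\]
until $\bt=\theta_1$, and then keep $\bt$ fixed. All along this path
\[
\alpha:=2-\bt-2(\bar S+\epsilon)\ge c>0 .
\]
On $\frac18\le\p\le\frac14$, where $r=O(\mu)$, we let the parameter $\bar S$ in $\bar G$ rise smoothly with $\p$ to the value $3$. The first comparison is
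\begin{equation}\label{I}
G>\bar G(w)-kz^{1/4}\qquad(0\le\p\le\tfrac14,\ \ell\ge\ell_0).
\end{equation}
It holds at $\ell_0$ and at $\p=\frac14$, where $\bar G<-2$.

For the second comparison we use $P\in[0,1]$ as the coordinate near $\p=0$. There $z\gg1$, by (\ref{top}) and Lemma \ref{HL}. The convex function $Y=u-P=\int_0^PdP/f$ obeys, at fixed $P$,
\begin{equation}\label{Y}
\partial_\ell Y=\theta P+\tfrac g2Y-SP/f-H_P .
\end{equation}
For $\ell\ge\ell_1$, define $h\asymp\ell$ by $C_0\sqrt Te^{5h}=\bar g$, so that $\hat g/\bar g=e^{5(H_0-h)}$. By (\ref{G1}), $\bar G/r=\bt+\beta w+O(w^2)$, where $3\beta=\alpha+2\bt-2$. Put $\omega=\pi P^2/h$ and
\[
\bar H=h+\tfrac12(\bt+3\eta)P^2+\tfrac14(\beta-\alpha/6)\,\omega P^2 .
\]
Define $\bar z$ by $\pi P^2\bar z+\frac12\ln\bar z=\bar H$, and let $\bar Y=\int_0^PdP/(\bar z-1)$. Treating $P\ge\ell^{-2}$ and $P\le\ell^{-2}$ separately, one sees that
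\begin{equation}\label{w}
H=h+O(1)\quad\Longrightarrow\quad w=\omega+o(\omega+\eta),\quad \kappa w=o(\omega+\eta),
\end{equation}
and likewise for the barred quantities. Let $\dot k_1=-k_1+C_1\chi$, with $k_1(\ell_1)=e^{-\ell_1}$ and $C_1$ large. By Lemma \ref{core}, $k_1\lesssim L^{-0.003}$. The second comparison is
\begin{equation}\label{II}
Y<\bar Y+k_1\qquad(0\le P\le1,\ \ell\ge\ell_1).
\end{equation}
Suppose that there is a first time at which (\ref{I}) or (\ref{II}) fails. We rule this out in three steps.

\medskip\noindent{\it Step 1: the non strict form of (\ref{II}) gives $\theta\ge\bt$ at regular times.}
Up to $\ell_1$ this is trivial, since $\bt\le-2$. Later, suppose that $H_0\le h-\eta/100$. By (\ref{BG}), $H\le\bar H-\eta/200$ for $P\le\ell^{-60}$. Since $\partial\ln z/\partial H=2\kappa\gtrsim1/\ell$ in this range, $(Y-\bar Y)_P\gtrsim\eta P^2/\ell^2$. Then $Y-\bar Y$ reaches $c\ell^{-184}\gg k_1$, which is excluded. So $\hat g\ge\bar g-\eta/4$, and Lemma \ref{core}(b) gives $g\ge2+\bt$.

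\medskip\noindent{\it Step 2: (\ref{I}) does not fail.}
At a point of contact, $j=kz^{1/4}$ is bounded because $G\ge-2$. Hence $z\lesssim\ell^{40}$, and the point is interior. We also have $\kappa=o(1)$. For $z\ge2$ this follows from (\ref{top}) and $z_0\gtrsim L^{1/5}$. For $z<2$ and $\p\le\frac14$, concavity shows that $P$ is at least half its value at $z=2$.

Appendix A shows that, under these conditions,
\begin{equation}\label{res}
\frac d{d\ell}\big(G-\bar G+kz^{1/4}\big)\ge c+j+(\theta-\bt)z^2\Theta+\dot kz^{1/4}-C\epsilon_1,\qquad\Theta\asymp1 .
\end{equation}
Choose $C\epsilon_1<c$. At regular times the right side is positive, by Step 1 and $\dot k\ge-k$. At irregular times the third term is at least $-C\ell^{80}$, which $\dot k$ outweighs. A positive derivative is impossible at a first contact.

\medskip\noindent{\it Step 3: (\ref{II}) does not fail.}
Suppose first that $H_0\ge h+\eta/100$. We have $H_P=PG/r$. Wherever $0\le H-\bar H\le1$, (\ref{I}) and (\ref{w}) give
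\[
(H-\bar H)_P\ge P\big(\alpha\omega/7-4\eta-Ck(\ell/P^2)^{1/4}\big).
\]
The negative part of the right side has integral $O(\ell^{-3})\ll\eta$. Hence $H>\bar H$ and $Y\le\bar Y$ on $[0,1]$. This proves (\ref{II}) at $\ell_1$. It also shows that a contact requires $H_0<h+\eta/100$. In that case $\hat g\le\bar g+\eta<4$, so
\begin{equation}\label{thup}
\theta\le\bt+2\eta+\chi .
\end{equation}

There is no contact at $P=0$. At an interior contact, $z=\bar z$ and $H_P\ge\bar H_P$. Convexity gives $k_1\le Y\le P/f$. Using this with (\ref{w}) if $P\le\ell^{-2}$, and the smallness of $k_1$ otherwise, we get $k_1=P\,o(\eta)$.

At a contact at $P=1$, we have $z\le\bar z$. Since $H\le H(1)+2$ on $[0,1]$, we also have $Y(1)\ge\pi/(3H(1)+6)$, which forces $H(1)\ge h(1-o(1))$. Thus $w=\omega(1+o(1))$. As $\omega\gg\eta$ here, (\ref{I}) again gives $H_P\ge\bar H_P$.

In both cases $Y=P\omega/3$ and $P/f=P\omega$, up to $P\,o(\omega+\eta)$. Insert these and (\ref{thup}) in (\ref{Y}). The coefficient of $P\omega$ is $\frac13(2\bt-2)-\beta+\frac\alpha6=-\frac\alpha6$, so
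\[
\partial_\ell Y\le-(1-o(1))\,P(\eta+\alpha\omega/6)+C\chi .
\]
Also $\dot h=g/10+O(1)=O(1+\chi)$, so (\ref{w}) gives $\partial_\ell\bar Y\ge-P\,o(\omega+\eta)-C\chi$. For $C_1$ large, $\partial_\ell(Y-\bar Y-k_1)<0$, which is impossible at a first contact.

\medskip
Both comparisons therefore hold for all time. By Step 1, and since $\theta_1<\theta_*$ is arbitrary,
\begin{equation}\label{low}
\liminf\theta\ge\theta_*\quad\text{along regular times.}
\end{equation}

\subsection{Upper bound}

Now take $\bar S,\bt,\bar P$ from Lemma \ref{prof}(c), and put $\eta_0=(\theta_*-\bt)/2$. Fix a small $x_0$. Let $\zeta(x)>0$ be a $C^2$ function equal to $1$ for $x\le x_0$ and to $\bar P(x)$ for $x\ge2x_0$. For large $\ell$, $\tilde P=\bar P+k\zeta$ is concave and increasing.

It satisfies (\ref{super}) with $Ck\zeta$ on the right. To see this, write $(\pi P^2z)'=2\pi Pf-\pi P^2z^2w'$. For $x\le x_0$, this expression increases by at most $2k(G-\pi f)\le Ck$, where $G,f$ are those of the profile. For $x\ge2x_0$, its first term changes by $O(k\bar P)$ and its second decreases. In between, the change is $O(k)$.

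We claim that
\begin{equation}\label{up}
P<\lambda\tilde P(u/\lambda),\qquad\text{where}\quad\dot\lambda/\lambda=S-\bar S+\eta_0 .
\end{equation}
This holds at a large initial time if $\lambda$ starts large, and it always holds at both ends, where $P=0$. Consider a first contact, at $x=u/\lambda$. Since $P\le u$ and $\bar P=x-O(x^3)$, we have $x\gtrsim k^{1/3}$, and so $\tilde P\gg k\zeta$. The logarithm in $H$ contributes $-zw_u/2\le0$ to (\ref{P}). Hence
\[
\lambda^{-1}\partial_\ell\big(\lambda\tilde P(u/\lambda)-P\big)\ge\eta_0(\tilde P-x\tilde P')+(\theta-\bt)x\tilde P'+(\dot k-Ck)\zeta .
\]
At regular times, by (\ref{low}), this is at least $\eta_0\tilde P-Ck\zeta>0$. At irregular times $\dot k\zeta$ dominates, since $x\tilde P'\le\tilde P\lesssim\zeta$. This proves (\ref{up}).

At $u=1$, (\ref{up}) gives $P\le C\lambda+\frac18$. By (\ref{P1}), $\lambda\gtrsim1$ at active times, and $\lambda$ increases between them. Therefore
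\[
\limsup\frac1\ell\int_0^\ell\theta\le2-2\bar S+2\eta_0,
\]
and the right side can be made arbitrarily close to $\theta_*$. Together with (\ref{low}) and $\theta\ge-2$, this proves part (i) of the theorem.

\section{Shape of the renormalized potential}

By (i), $g\to g_*$ along a set of regular times of density one. Along it, Lemma \ref{core}(b) gives $\hat g\to g_*$, that is $w_0/w_*\to1$. Where $z\ge L^{0.02}$, it also gives $2\pi P^2/w=\ln(w/w_0)+o(1)$, with $P=u(1+o(1))$. Setting $u=s\sqrt{w_*}$ proves (ii).

We turn to (iii). We have $\dot v=-L^{-2}H\le CL^{-2}$, the value $v(0)$ converges because $I<\infty$, and $|v'|=P/(L^2\sqrt T)$ is bounded. So $v$ converges uniformly.

At an active time take $u=K\sqrt\Lambda$, with $K$ a large constant. By (\ref{tanh}),
\[
v_\infty(0)-v_\infty(K\sqrt{T\Lambda})\ge L^{-2}\big(M-I(\ell,\infty)-C\big)\ge L^{-2}.
\]

For the opposite bound, (i) and (\ref{up}), with parameters arbitrarily close to critical, give $P\le L^{o(1)}+u/8$. A straight line $b+qu$ solves (\ref{P}) exactly if
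\[
\frac{\dot q}q=\frac{2\pi q}{1-q}-\theta,\qquad\frac{\dot b}b=\frac{2\pi q}{1-q}+S .
\]
Start from $q=\frac18$ and $b=L^{o(1)}$ at time $\ell$. The line stays above $P$ by the maximum principle. By (\ref{low}) and $\theta_*>1.8$, $q$ decays exponentially. The coefficients $b/(L^2\sqrt T)$ and $q/\mu$ in the resulting bound on $|v'|$ therefore grow only by a bounded factor. Hence
\[
v_\infty(0)-v_\infty(\sqrt T)\le L^{-2+o(1)} .
\]
Since $\sqrt T=L^{-g_*/2+o(1)}$, active times have bounded gaps and $v_\infty$ is monotone on $[0,\frac12]$, the two bounds prove (iii).

\section{Conclusion}

Under the {\sc hb} flow, the singular region shrinks with an exponent between $2.28$ and $2.34$, not $6/5$. The stiffness grows so fast that the total Burgers time $\int TL^2\,d\ell$ is finite, and the potential freezes before it can relax to parabolas. Its maxima are not corners, since $1.02<4/g_*<1.06$.

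The theorem concerns equations (\ref{flow}) and (\ref{g}), which are a truncation of the interface model. The number $g_*$ is fixed by the term $\pi V'^2/(1+V'')$, which is absent from the flows of \cite{Nagy,Pangon,DD}. There is thus no conflict with those works, and $g_*$ should not be read as a universal exponent of crystal surfaces. We have not treated initial conditions that violate (\ref{adm}), and we have not excluded departures of $g$ from $g_*$ on a set of times of density zero.

\appendix
\section{Derivation of inequality (\ref{res})}

Put $\delta=P\partial_u$, $\hat\delta=\delta/(1-\kappa)$ and
\[
m=2r-\frac{wG}\pi,\qquad e=\frac{wG}\pi+\kappa m,\qquad E=\dot r=r(G-\theta)+\delta G .
\]
From (\ref{B}) we get $\hat\delta w=wm$, $\delta\xi=\xi e$, $\hat\delta\kappa=-\kappa e$ and $\delta D=\frac12z\xi(e-m)$. From (\ref{P}) we get $\dot H=\xi(S+G)+DE$ and $\dot G=P^{-2}\delta\dot H-G(2+G)$. Hence
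\[
\dot G=2\pi z\big[e(S+G)+\delta G\big]+\pi z^2\big[(e-m)E+\hat\delta E\big]-G(2+G).
\]
The coefficient of $G_{uu}$ here is $D>0$. Where $G$ touches a function $\Gamma(w)$ from above, it follows that $d(G-\Gamma)/d\ell\ge\cR[\Gamma]$. Here $\cR[\Gamma]$ is the right side above evaluated at $G=\Gamma$, plus $\Gamma'E$.

With $n=wm$ and $E_0=r(\Gamma-\theta)+n\Gamma'$, expansion gives exactly $\cR=\cR_0+\kappa\cR_1$, where
\begin{align*}
\cR_0&=\pi z^2\big[nE_0'-n'E_0-n(\Gamma-\theta)\big]=\frac{\pi m^2}r\Big(\Gamma+\frac{rE_0}n\Big)',\\
\cR_1&=2\pi z\big[m(S+\Gamma)-n\Gamma'\big]+\pi z^2\big[mr(\Gamma-\theta)+2mn\Gamma'-n(n\Gamma')'\big]-n\Gamma'^2 .
\end{align*}
For $\Gamma=\bar G$, (\ref{Gw}) gives $-\Gamma-rE_0/n=\bar S+\epsilon r^2+(\theta-\bt)r^2/n$. Expanding $\cR_1$ with (\ref{G1}), we find
\begin{equation}\label{RG}
\cR[\bar G]=2\pi\epsilon m^2+\kappa\big(2\pi\alpha z+O(1)\big)+(\theta-\bt)z^2\big(\pi(2n+rn')+O(\kappa)\big).
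\end{equation}
By Lemma \ref{prof}(a) and compactness, $m$ and $2n+rn'$ are bounded below by positive constants. The second term is at least $-o(1)$, because $\alpha>0$ for $\p\le\frac18$ and $z$ is bounded for $\p\ge\frac18$.

It remains to subtract $j=kw^{-1/4}$ from $\bar G$. The quantity $w^2\cR$ is a polynomial in $w,\kappa,\Gamma,w\Gamma',w^2\Gamma''$, and is affine in $\theta$. When its first two arguments vanish, it equals $2\pi(w\partial_w-1)(2w\partial_w+1)(\Gamma-\theta)$. For bounded $j$, therefore,
\[
\cR[\bar G-j]=\cR[\bar G]+z^2j\Big(\frac{5\pi}4+O(w+\kappa)+(\theta-\bt)\,O(w+\kappa)\Big).
\]
We have $j(w+\kappa)=o(1)$, so the coefficient of $\theta-\bt$ remains $\asymp z^2$. The rest of the correction exceeds $j$ for large $z$, and for bounded $z$ both it and $j$ are $o(1)$.

The dependence of $\bar S$ on $\p$ adds $O(\mu)(1+|\theta-\bt|)$, since $\delta\p=\sqrt TP=O(\mu)$ and $\delta^2\p=r\,\delta\p$. The motion of the parameters adds $O(\epsilon_1)$, and that of $k$ adds $\dot kz^{1/4}$. This gives (\ref{res}).

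\section{Bounds on the exponent}

Put $x=2f$, and consider the trial curve
\[
N_t=\frac2{f+\nu},\qquad\nu=\frac{0.09+0.29x}{1+x}.
\]
Along it $G=2\pi f-\pi f^2N_t\to0.58\pi=1.82\ldots$ as $w\to0$. So the profile with $\theta=1.8$ starts above $N_t$, and the one with $\theta=1.9$ starts below it.

On the trial curve, the right side of (\ref{N}) equals $\pi\Phi(\theta/2\pi)$, where
\begin{gather*}
\Phi(t)=\frac{t\,p_1}{1+x}-\frac{x\nu}2-\frac{x^2p_2}{2p_1^2},\\
p_1=0.09+0.79x+0.5x^2,\qquad p_2=0.0819+0.1278x+0.1059x^2 .
\end{gather*}
Put $W=10^5(1+x)p_1^2$. Multiplying out, and rounding each coefficient down, gives for $x\ge0$
\begin{align*}
W\,\big(0.031-\Phi(0.29)\big)&\ge(3-55x+300x^2)+x^2(1967-61x-288x^2+1467x^3),\\
W\,\big(\Phi(0.30)-0.016\big)&\ge8+x(298-803x+3023x^2)+x^4(2851-500x+125x^2).
\end{align*}
Each bracket on the right is positive.

For $(\theta,S)=(1.8,0.1)$ we have $\theta/2\pi<0.29$ and $S/\pi>0.031$. By (\ref{N}), $N_\rho>(N_t)_\rho$ at any meeting point, so $N$ stays above $N_t$. Since $N_t\to2/0.09>\theta/S$, the profile closes, by Lemma \ref{prof}(b).

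For $(\theta,S)=(1.9,0.05)$ we have $\theta/2\pi>0.30$ and $S/\pi<0.016$. Now $N$ stays below $N_t$. It is bounded, so the profile does not close. By Lemma \ref{prof}(a), $1.8<\theta_*\le1.9$.

\end{document}
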